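\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\hs}{\widehat{\sigma}}

\title{Untwisting 3-strand torus knots with a fourth strand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baader, Banfield and Lewark that the
topological 4-genus of the torus knot $T(3,n)$, $n\geq 4$, equals its signature
bound $\lceil 2n/3\rceil$. The upper bound comes from repeating one computation
with 4-braids, and the lower bound from one value of the Levine--Tristram
signature.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_3=\langle a,b\mid aba=bab\rangle$, and write $L[\beta]$ for the closure
of a braid $\beta$. For $n$ coprime to $3$, the closure $L[(ab)^n]$ is the torus
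knot $T(3,n)$. This note is about its topological 4-genus $g_t$, the least genus
of an oriented locally flat surface in the 4-ball bounded by the knot.

Two invariants enclose $g_t$. The first, $\hs(K)$, is the largest absolute value
of a Levine--Tristram signature $\sigma_\omega(K)$, where $\omega\in S^1$ is not
a root of the Alexander polynomial of $K$. For the second, take a disc that
meets $K$ transversely with algebraic intersection number zero, and give the
strands passing through it one full turn. This operation is a
\emph{null-homologous twist}, or \emph{twist} for short; crossing changes are
examples. The \emph{untwisting number} $t(K)$ is the length of a shortest
sequence of twists from $K$ to the unknot~\cite{In}. Every knot $K$ satisfies
\begin{equation}\label{eq:bounds}
\hs(K)/2\;\leq\; g_t(K)\;\leq\; t(K).
\end{equation}
For the first inequality, see Powell~\cite{Po}. The second is due to
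McCoy~\cite{MC} and rests on Freedman's work~\cite{Fr}.

\begin{theorem}[Baader--Banfield--Lewark~\cite{BBL}]\label{thm:main}
For every integer $n\geq 4$ coprime to $3$,
\[
\frac{\hs(T(3,n))}{2}=g_t(T(3,n))=t(T(3,n))
=\left\lceil\frac{2n}{3}\right\rceil .
\]
\end{theorem}

The original proof starts from a move, established by a sequence of tangle
diagrams, that turns $(ab)^6$ into $a^6$ with two twists. It then untwists
$T(3,7)$, $T(3,10)$, $T(3,13)$ and two infinite families separately, using a
calculus for positive 3-braids. The signature is estimated in four cases, by
combining Litherland's description of its jumps~\cite{Lit} with the periodicity
theorem of~\cite{GLM}.

The closest later work is by Baader, Lewark, Misev and Tru\"ol~\cite{BLMT}. They
establish an equivalent move, again by diagrams, and apply it to 3-braids in Xu
normal form. Their Section~4, which we cite from memory, untwists the closures
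of $(ba)^{3\ell+2}a^{u}$, for even $u>0$, by induction on $\ell$; this also
yields the upper bound in Theorem~\ref{thm:main}. For $u=2$ these are the knots
$K_{\ell+1}$ below, so we claim neither this family nor the idea of an induction
as new. On the side of lower bounds, Banfield~\cite{Ban} derived a recursion for
$\hs$ of all torus knots from Litherland's lattice point count.

We simplify both halves of the proof. For the upper bound, we add a fourth
strand by a Markov stabilisation. The twists then become two replacements in a
braid word: a crossing change between two ribbons, and an ordinary crossing
change. The induction step is a single computation, with no tangle isotopies to
follow, no 3-braid calculus and no normal form. For the lower bound, we evaluate
the signature just past $e^{2\pi i/3}$ rather than near $-1$. There, one count
gives the sharp value for all $n$, without periodicity, jumps or recursion.

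Apart from elementary facts on braids, we use only \eqref{eq:bounds} and
Litherland's formula, stated as \eqref{eq:lith} below. Section~\ref{sec:full}
collects what we need about full twists, and Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}.

\section{Full twists on three and four strands}\label{sec:full}

View $B_3$ as a subgroup of $B_4$, whose Artin generators we call $a,b,c$. Let
\[
z=(ab)^3,\qquad Z=(abc)^4
\]
be the positive full twists on three and four strands; $z$ is central in $B_3$.
A full twist can be made by first twisting all strands but the last, and then
leading the last one around the others. Thus
\begin{equation}\label{eq:full}
z=a^2\cdot ba^2b,\qquad Z=z\cdot cba^2bc.
\end{equation}
By conjugation and a Markov move, a letter $c$ that occurs only once can be
deleted without changing the closure:
\begin{equation}\label{eq:markov}
L[\alpha c\beta]=L[\alpha\beta]\qquad\text{for all }\alpha,\beta\in B_3.
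\end{equation}

The following move is McCoy's~\cite{MC}. We include a proof.

\begin{lemma}\label{lem:ribbon}
In a closed 4-braid, one twist replaces a factor $Z$ by $a^4c^4$.
\end{lemma}

\begin{proof}
Regard the first two strands as the edges of a thin ribbon, and the last two as
the edges of another. In $Z$, the ribbons cross each other twice, positively,
and each carries one right-handed full turn of its own.

Switch one of these two crossings in the usual way, by twisting along a small
disc that each ribbon passes through once, in opposite directions. The four
strands meet the disc with signs $+,+,-,-$, so this twist is null-homologous.
It is right-handed, since right-handed turns create negative crossings between
oppositely directed strands. Hence, besides switching the crossing, it adds one
right-handed full turn to each ribbon.

The two crossings between the ribbons now cancel. This leaves two parallel
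ribbons with two right-handed full turns each, that is, the braid $a^4c^4$.
\end{proof}

\section{Untwisting one full twist at a time}\label{sec:proof}

For $k\geq 0$, consider the knot $K_k=L[z^ka^{-1}b]$. Note that $K_0$ is the
unknot.

\begin{lemma}\label{lem:step}
Two twists turn $K_{k+1}$ into $K_k$. In particular, $t(K_k)\leq 2k$.
\end{lemma}

\begin{proof}
Each of the two arrows below is one twist:
\begin{align*}
K_{k+1}
&= L[z^{k}\,ba^2b\,ab]          &&\text{by \eqref{eq:full}}\\
&= L[z^{k}\,cba^2b\,ab]         &&\text{by \eqref{eq:markov}}\\
&= L[z^{k-1}\,Zc^{-1}\,ab]      &&\text{by \eqref{eq:full}}\\
&\to L[z^{k-1}\,a^4c^{3}\,ab]   &&\text{by Lemma~\ref{lem:ribbon}}\\
&\to L[z^{k-1}\,a^4c\,ab]       &&\text{by a crossing change}\\
&= L[z^{k-1}\,a^5b]             &&\text{by \eqref{eq:markov}.}
\end{align*}
The last knot is $K_k$. Indeed, $z$ is central in $B_3$, and conjugation by
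$aba$ exchanges $a$ and $b$. Writing $\sim$ for conjugacy in $B_3$, we therefore
have
\[
a^5b\;\sim\; a^2ba^3\;=\;zb^{-1}a\;\sim\; za^{-1}b. \qedhere
\]
\end{proof}

For the signature we use Litherland's formula~\cite[Proposition~1]{Lit}. Let
$p,q\geq 2$ be coprime, and let $x\in(0,1)$ be rational with
$pqx\notin\mathbb{Z}$. Then $\omega=e^{2\pi ix}$ is not a root of the Alexander
polynomial of $T(p,q)$, whose roots are $pq$-th roots of unity, and
\begin{equation}\label{eq:lith}
|\sigma_\omega(T(p,q))|=|(p-1)(q-1)-2N|,
\end{equation}
where $N$ counts the pairs of integers $0<h<p$, $0<j<q$ for which $h/p+j/q$ lies
outside the interval $(x,x+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $n=3k+r$ with $k\geq 1$ and $r\in\{1,2\}$, so that
$\lceil 2n/3\rceil=2k+r$. Since $(ab)^2=a^2ba\sim a^3b$, we have
$T(3,n)=L[z^ka^{2r-1}b]$ for both values of $r$. This knot becomes $K_k$ after
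$r$ crossing changes, and Lemma~\ref{lem:step} gives
\[
t(T(3,n))\leq 2k+r.
\]

Next, apply \eqref{eq:lith} with $p=3$, $q=n$ and
\[
x=\frac13+\frac{5}{6n},
\]
which is allowed as $3nx=n+\frac52$. Every sum $h/3+j/n$ is at least
$1/3+1/n>x$. The sums with $h=1$ are less than $4/3<x+1$. A sum with $h=2$ is at
least $x+1$ precisely if $j\geq 2n/3+5/6$, which for an integer $j$ means
$j>2k+r$. Hence $N=(n-1)-(2k+r)=k-1$, and
\[
\hs(T(3,n))\geq 2(n-1)-2(k-1)=2(2k+r).
\]
So for $K=T(3,n)$, all three terms of \eqref{eq:bounds} equal $2k+r$.
\end{proof}

\begin{remark}
The fourth strand also explains the moves used in the earlier proofs. For any
$\beta\in B_3$, the computation in Lemma~\ref{lem:step} reads
\[
L[z^2\beta]=L[Zc^{-1}a^2\beta]\to L[a^4c^3a^2\beta]\to L[a^6\beta].
\]
This is the move of \cite[Figure~1]{BBL}, and the factor $c^3$ is the trefoil
summand that appears there. The move of \cite{BLMT} deletes the braid
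$(aba^{-1}ba)^2=z^2b^{-6}$, so it is the same up to conjugation.
\end{remark}

\end{document}
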